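\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Hspace}{\mathbf{H}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\SGW}{\mathrm{SGW}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\KL}{\mathrm{KL}(\pi\,|\,\alpha\otimes\beta)}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

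\title{Gromov-Wasserstein Duality, From Pythagoras' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matching two distributions with the Gromov-Wasserstein (GW) loss is a quadratic problem in the transport plan. For costs that are conditionally of negative type, Houry, Feydy and Vialard reduced it to a joint minimization over a plan and a linear map between feature spaces. Their proof, like its Euclidean predecessors, multiplies out two squared distances and integrates the resulting terms group by group. We give a proof without this expansion. The distortion of a random pair of points is the sum of two orthogonal random variables, so Pythagoras' theorem evaluates the loss in one line, and completing a square ends the argument. The proof covers the full theorem, in any dimension and at any temperature, and explains the extra coordinate in the feature map.
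\end{abstract}

\section{Introduction}

\paragraph{Gromov-Wasserstein (GW).}
Two shapes or datasets that lie in different spaces can still be compared through their internal distances. The GW problem looks for the coupling that distorts these distances the least \citep{memoli}, and is often solved with an entropic penalty \citep{pcs}. Unlike that of optimal transport (OT), its objective is quadratic in the coupling.

\paragraph{Dual Formulations.}
For squared Euclidean costs, an auxiliary matrix turns GW into a family of OT problems \citep{vayer,zhang,sebbouh}; see \citet{peyre} for a textbook account. The main theorem of \citet[Theorem~3.2]{houry} extends this reduction to costs that are \emph{conditionally of negative type} (CNT), with a Hilbert-Schmidt operator in place of the matrix. Its proof follows \citet{zhang}: expand a product of two squared distances, integrate every term, then linearize the quadratic one.

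Later works use the same expansion for non-squared Euclidean distances \citep{leung} and for other regularizers \citep{lichen}. More general dualities are also available, for discrete problems \citep{rioux} and for differences of convex functions \citep{unified}. To recover the explicit CNT formula from them, one must still compute a factorization of the loss, which is the step that we simplify.

\paragraph{Orthogonal Decompositions.}
Our tools are classical. Splitting a function of two independent samples into an additive part and an orthogonal remainder goes back to \citet{hoeffding}. For metrics of negative type, \citet{lyons} identifies this remainder with a scalar product of centered features in his study of distance covariance. Writing the squared norm of a cross-covariance as an expectation over two samples is standard in kernel independence testing \citep{gretton}. In quadratic assignment, the projection bound of \citet{hadley} similarly separates row sums from a doubly centered term.

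\paragraph{Contributions.}
We apply this splitting to the distortion itself, \emph{before} squaring it. One orthogonality relation then replaces the expansion lemma of \citet{houry}, and their main theorem follows from three short identities (Appendix~\ref{app:main}). The theorem is theirs, and the final completion of the square is the same as in earlier proofs. Our contribution is the shorter route to that square, which we have not found in the GW literature. As a side remark, we remove an approximation step from their proof that entropic GW can be debiased.

\section{Background and Notations}

\paragraph{Entropic GW.}
Let $\alpha$ and $\beta$ be Borel probability measures with compact supports on topological spaces $\X$ and $\Y$. We replace both spaces by these supports, and write $\Pi(\alpha,\beta)$ for the set of couplings. Given base costs $c_\X$, $c_\Y$ and a temperature $\varepsilon\geq0$, we set:
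\begin{gather*}
\Loss(\pi):=\iint\big(c_\X(x,x')-c_\Y(y,y')\big)^2\,\diff\pi(x,y)\,\diff\pi(x',y')~,\\
\Loss_\varepsilon(\pi):=\Loss(\pi)+\varepsilon\,\KL~,\qquad
\GW_\varepsilon(\alpha,\beta):=\min_{\pi\in\Pi(\alpha,\beta)}\Loss_\varepsilon(\pi)~.
\end{gather*}
Here $\mathrm{KL}$ is the relative entropy, and the penalty is omitted when $\varepsilon=0$. For a cost $c$, the entropic transport value $\OT_\varepsilon(\alpha,\beta)$ is the minimum of $\int c\,\diff\pi+\varepsilon\,\KL$ over $\Pi(\alpha,\beta)$.

\paragraph{Embeddable Costs.}
A continuous, symmetric cost $c\geq0$ that vanishes on the diagonal is CNT if $\sum_{i,j}\lambda_i\lambda_j\,c(x_i,x_j)\leq0$ for all finite families with $\sum_i\lambda_i=0$. It is \emph{definite} if it vanishes nowhere else. By a theorem of \citet{schoenberg}, CNT costs are exactly those of the form $\norm{\varphi(x)-\varphi(x')}^2$ for a continuous map $\varphi$ into a real Hilbert space.

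\paragraph{Hilbert-Schmidt Operators.}
For real Hilbert spaces $\Hilb_\X$ and $\Hilb_\Y$, let $\Hspace$ be the Hilbert space of Hilbert-Schmidt operators from $\Hilb_\Y$ to $\Hilb_\X$. The rank-one operators $uv^\top:w\mapsto\scal{v}{w}u$ satisfy:
\[
\scal{\Gamma}{uv^\top}_\HS=\scal{u}{\Gamma v}~,\qquad
\scal{uv^\top}{u'v'^\top}_\HS=\scal{u}{u'}\scal{v}{v'}~.
\]
Expectations of random vectors are Bochner integrals. They exist here because we only integrate continuous maps on compact spaces. By Fubini's theorem, independent integrable vectors $W$ and $W'$ of a Hilbert space satisfy:
\begin{equation}\label{eq:indep}
\E\scal{W}{W'}=\scal{\E W}{\E W'}~.
\end{equation}

\section{Gromov-Wasserstein with CNT Costs}\label{sec:main}

\paragraph{GW Features.} We use the feature maps of \citet{houry}.

\begin{definition}[GW-embeddings]\label{def:embeddings}
Let $\varphi:\X\to\Hilb_\X$ and $\psi:\Y\to\Hilb_\Y$ be Schoenberg embeddings of $c_\X$ and $c_\Y$, translated so that $\int\varphi\,\diff\alpha=0$ and $\int\psi\,\diff\beta=0$. The GW-embeddings are:
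\[
\Phi(x):=\big(\varphi(x),\tfrac12\norm{\varphi(x)}^2\big)~,\qquad
\Psi(y):=\big(\psi(y),\tfrac12\norm{\psi(y)}^2\big)~.
\]
An operator $\Gamma\in\Hspace$ acts on $\Hilb_\Y\times\R$ by $\overline\Gamma(v,s):=(\Gamma v,s)$. The cross-covariance of a coupling $\pi$ is $\Gamma_\pi:=\int\varphi(x)\psi(y)^\top\diff\pi(x,y)\in\Hspace$.
\end{definition}

\paragraph{Dual Formulation.}
Eq.~\eqref{eq:dual} below is Theorem~3.2 of \citet{houry}. We obtain it from an identity that holds for every pair $(\Gamma,\pi)$.

\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be compactly supported, let $c_\X$ and $c_\Y$ be definite CNT costs, and let $\varepsilon\geq0$. Define:
\[
\F(\Gamma,\pi):=\norm{\Gamma}_\HS^2+\frac{\varepsilon}{8}\,\KL
-2\int\scal{\overline\Gamma}{\Phi(x)\Psi(y)^\top}_\HS\,\diff\pi(x,y)~.
\]
There is a constant $C(\alpha,\beta)$, independent of $\varepsilon$, such that for all $\Gamma\in\Hspace$ and $\pi\in\Pi(\alpha,\beta)$:
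\begin{equation}\label{eq:gap}
C(\alpha,\beta)+8\,\F(\Gamma,\pi)=\Loss_\varepsilon(\pi)+8\,\norm{\Gamma-\Gamma_\pi}_\HS^2~.
\end{equation}
Consequently:
\begin{equation}\label{eq:dual}
\GW_\varepsilon(\alpha,\beta)=C(\alpha,\beta)+8\min_{\Gamma\in\Hspace}\ \min_{\pi\in\Pi(\alpha,\beta)}\F(\Gamma,\pi)~.
\end{equation}
All these minima are attained, and the minimizers of $\F$ are the pairs $(\Gamma_\pi,\pi)$ where $\pi$ minimizes $\Loss_\varepsilon$.
\end{theorem}

\paragraph{Orthogonal Splitting.}
Draw two matched pairs independently from $\pi$, and call their features $(X,Y)$ and $(X',Y')$. Their distortion has a \emph{radial} part, which is a sum of functions of one pair, and a \emph{bilinear} part, which averages to zero over either pair. These two parts are orthogonal, so that:
\[
\Loss(\pi)=2\big(\E\norm{X}^2-\E\norm{Y}^2\big)^2
+2\,\E\big[(\norm{X}^2-\norm{Y}^2)^2\big]
+4\,\E\big[(\scal{X}{X'}-\scal{Y}{Y'})^2\big]~.
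\]
The first term does not depend on $\pi$. The second is an ordinary transport cost between the last coordinates of $\Phi$ and $\Psi$. The third is a GW loss for scalar products, and is the only one that needs an auxiliary variable. This is why $\overline\Gamma$ has one fixed block and one free block.

\paragraph{Comparison with the Original Proof.}
Lemma~C.1 of \citet{houry} first isolates the product $c_\X c_\Y$ in the loss. It expands this product into nine terms and integrates them in four groups, one of which consists of four cubic-by-linear terms that end up vanishing. Our proof never forms this product or these four terms. It checks that one expectation is zero, and then only squares binomials. Both arguments are elementary: the gain is that the only lengthy computation disappears.

\paragraph{Partial Minimizations.}
The two steps of the alternating solver of \citet[Theorems~3.3 and~3.4]{houry} follow at once.

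\begin{corollary}\label{cor:blocks}
If $\Loss_\varepsilon(\pi)$ is finite, then $\F(\cdot,\pi)$ is convex and $\Gamma_\pi$ is its unique minimizer. For any $\Gamma$, the function $\F(\Gamma,\cdot)$ is convex, and its minimizers are the optimal plans of $\OT_{\varepsilon/8}(\alpha,\beta)$ for any of the three costs:
\[
-2\scal{\Phi(x)}{\overline\Gamma\Psi(y)}~,\qquad
\norm{\Phi(x)-\overline\Gamma\Psi(y)}^2~,\qquad
\norm{\overline\Gamma^\top\Phi(x)-\Psi(y)}^2~.
\]
\end{corollary}

\section{Theoretical Guarantees: Entropic Debiasing}\label{sec:debias}

The Sinkhorn GW divergence is defined by:
\[
\SGW_\varepsilon(\alpha,\beta):=\GW_\varepsilon(\alpha,\beta)-\tfrac12\GW_\varepsilon(\alpha,\alpha)-\tfrac12\GW_\varepsilon(\beta,\beta)~.
\]
\citet[Theorem~4.2]{houry} show that it is non-negative. They prove that $\GW_\varepsilon$ is weakly continuous, reduce to finite supports, and compare the three terms through a singular value decomposition. Their comparison can be run directly in Hilbert space, which makes the first two steps unnecessary. Write $m_\alpha:=\int\norm{\varphi}^2\diff\alpha$ and $m_\beta:=\int\norm{\psi}^2\diff\beta$.

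\begin{corollary}\label{cor:debias}
In the setting of Theorem~\ref{thm:main}, $\SGW_\varepsilon(\alpha,\beta)\geq2(m_\alpha-m_\beta)^2$ for every $\varepsilon>0$.
\end{corollary}

\section{Conclusion}

The dual formula for CNT costs comes from one orthogonality relation and one completed square. The orthogonality holds because the marginal constraints keep the features centered for every plan. Unbalanced GW lacks this property, so the argument does not carry over to it unchanged.

\appendix
\section{Proofs}

\subsection{Proofs of Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw $(x,y)$ and $(x',y')$ independently from $\pi$, and let $X,Y,X',Y'$ be the centered vectors $\varphi(x),\psi(y),\varphi(x'),\psi(y')$. The distortion $c_\X(x,x')-c_\Y(y,y')$ equals $R+R'-2K$, where:
\[
R=\norm{X}^2-\norm{Y}^2~,\qquad R'=\norm{X'}^2-\norm{Y'}^2~,\qquad K=\scal{X}{X'}-\scal{Y}{Y'}~.
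\]
Given either pair, $K$ is a linear function of the other, centered pair, and so has conditional mean zero. Hence $\E[(R+R')K]=0$, and Pythagoras' theorem gives:
\begin{equation}\label{eq:pythagoras}
\Loss(\pi)=\E[(R+R')^2]+4\,\E[K^2]=2\,(\E R)^2+2\,\E[R^2]+4\,\E[K^2]~.
\end{equation}
The marginals determine $\E R$, as well as the expected square of each of the two terms of $R$ and of $K$. Gathering these in $C(\alpha,\beta)$ leaves only the cross terms of $R^2$ and $K^2$:
\begin{equation}\label{eq:cross}
\Loss(\pi)=C(\alpha,\beta)-4\,\E\big[\norm{X}^2\norm{Y}^2\big]-8\,\E\big[\scal{X}{X'}\scal{Y}{Y'}\big]~.
\end{equation}
Applying Eq.~\eqref{eq:indep} to $\Gamma-XY^\top$ and $\Gamma-X'Y'^\top$ gives:
\begin{equation}\label{eq:square}
8\,\norm{\Gamma-\Gamma_\pi}_\HS^2=8\,\norm{\Gamma}_\HS^2-16\,\E\scal{X}{\Gamma Y}+8\,\E\big[\scal{X}{X'}\scal{Y}{Y'}\big]~.
\end{equation}
Add Eq.~\eqref{eq:cross}, Eq.~\eqref{eq:square} and the entropic penalty. The last terms cancel, and since $\scal{\overline\Gamma}{\Phi(x)\Psi(y)^\top}_\HS=\scal{X}{\Gamma Y}+\frac14\norm{X}^2\norm{Y}^2$, the result is Eq.~\eqref{eq:gap}. Its right-hand side is minimized by taking $\Gamma=\Gamma_\pi$ with $\pi$ optimal for $\Loss_\varepsilon$, and in no other way. This proves Eq.~\eqref{eq:dual}.

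The minima over $\pi$ exist for the usual reason. The continuous injections $\varphi$ and $\psi$ make the compact spaces $\X$ and $\Y$ metrizable, so $\Pi(\alpha,\beta)$ is weakly compact. On this set, $\Loss_\varepsilon$ and $\F(\Gamma,\cdot)$ are lower semi-continuous, and they are finite at $\alpha\otimes\beta$.
\end{proof}

\begin{remark}[Value of the constant]
The terms gathered in Eq.~\eqref{eq:cross} add up to:
\begin{equation}\label{eq:constant}
C(\alpha,\beta)=2(m_\alpha-m_\beta)^2+Q_\alpha+Q_\beta~,\qquad
Q_\alpha:=2\,\E\big[\norm{X}^4\big]+4\,\E\big[\scal{X}{X'}^2\big]~,
\end{equation}
with $Q_\beta$ defined likewise from $Y$. Taking $Y=Y'=0$ in Eq.~\eqref{eq:pythagoras} shows that $\iint c_\X^2\,\diff\alpha\,\diff\alpha=2m_\alpha^2+Q_\alpha$. Therefore $C(\alpha,\beta)=\iint c_\X^2\,\diff\alpha\,\diff\alpha+\iint c_\Y^2\,\diff\beta\,\diff\beta-4m_\alpha m_\beta$, which is the constant of \citet{houry}.
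\end{remark}

\begin{remark}[Hypotheses]
Definiteness was only used for the existence of minimizers. Eq.~\eqref{eq:gap} holds for any centered measurable features with values in separable Hilbert spaces and finite fourth moments, since $R$ and $K$ are then square-integrable and $XY^\top$ is integrable. So does Eq.~\eqref{eq:dual}, with infima in place of minima.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:blocks}]
The first claim is read from Eq.~\eqref{eq:gap}. Up to the constant $\norm{\Gamma}_\HS^2$, $\F(\Gamma,\cdot)$ is the convex objective of $\OT_{\varepsilon/8}$ for the first cost. The other two costs differ from it by a function of $x$ plus a function of $y$, whose integral is the same for all couplings.
\end{proof}

\subsection{Proof of Section~\ref{sec:debias}}

The main theorem does not rely on this subsection. As in \citet{houry}, we use the positivity of Sinkhorn divergences, in the following form. If $\varepsilon>0$ and $\mu,\nu$ are probability measures on a compact subset of a separable Hilbert space, then for the cost $\norm{u-v}^2$:
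\begin{equation}\label{eq:sinkhorn}
\OT_\varepsilon(\mu,\nu)\geq\tfrac12\OT_\varepsilon(\mu,\mu)+\tfrac12\OT_\varepsilon(\nu,\nu)~.
\end{equation}
This is Theorem~1 of \citet{feydy}, which applies because the cost is Lipschitz and the Gaussian kernel is positive and universal on such sets \citep{christmann}. Eq.~\eqref{eq:sinkhorn} also holds for the cost $-2\scal{u}{v}$, as the second moments cancel. From now on, $\OT_\varepsilon$ refers to this bilinear cost.

\begin{proof}[Proof of Corollary~\ref{cor:debias}]
Let $\Gamma=\sum_i\sigma_iu_iv_i^\top$ be a singular value decomposition of an optimal operator in Eq.~\eqref{eq:dual}. Define two continuous maps into $\R\times\ell^2$:
\[
a(x)=\Big(\sqrt2\,\norm{\varphi(x)}^2,\ \big(\sqrt{8\sigma_i}\,\scal{u_i}{\varphi(x)}\big)_i\Big)~,\qquad
b(y)=\Big(\sqrt2\,\norm{\psi(y)}^2,\ \big(\sqrt{8\sigma_i}\,\scal{v_i}{\psi(y)}\big)_i\Big)~.
\]
They satisfy $2\scal{a(x)}{b(y)}=16\scal{\Phi(x)}{\overline\Gamma\Psi(y)}$. With $\mu=a_\#\alpha$ and $\nu=b_\#\beta$, we obtain:
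\[
\GW_\varepsilon(\alpha,\beta)=C(\alpha,\beta)+8\norm{\Gamma}_\HS^2+\OT_\varepsilon(\mu,\nu)~.
\]
Indeed, pushing a plan forward by $(a,b)$ keeps its cost and does not increase its relative entropy. Conversely, a coupling with density $p$ with respect to $\mu\otimes\nu$ lifts to the coupling $p(a(x),b(y))\,\diff\alpha(x)\,\diff\beta(y)$, which has the same cost and relative entropy.

The operators $\sum_i\sigma_iu_iu_i^\top$ and $\sum_i\sigma_iv_iv_i^\top$ have the same norm as $\Gamma$, and correspond in the same way to the pairs $(a,a)$ and $(b,b)$. Using them as competitors in Eq.~\eqref{eq:dual} gives:
\begin{align*}
\GW_\varepsilon(\alpha,\alpha)&\leq C(\alpha,\alpha)+8\norm{\Gamma}_\HS^2+\OT_\varepsilon(\mu,\mu)~,\\
\GW_\varepsilon(\beta,\beta)&\leq C(\beta,\beta)+8\norm{\Gamma}_\HS^2+\OT_\varepsilon(\nu,\nu)~.
\end{align*}
Subtract half of each inequality from the previous identity. The operator norms cancel, the constants contribute $2(m_\alpha-m_\beta)^2$ by Eq.~\eqref{eq:constant}, and the transport terms contribute a non-negative amount by Eq.~\eqref{eq:sinkhorn}.
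\end{proof}

\end{document}
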